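\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}

\title{A short proof of the Bell--Lagarias theorem on $3x+k$ inverse orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Lagarias proved that a finite union of backward orbits of the $3x+k$ map has a rational generating function exactly when it eventually agrees with a union of residue classes modulo $|k|$. We give a short elementary proof. It rests on the fact that the orbits of $4u$ and $4u+k$ merge whenever $u$ is odd, and apart from this it needs only the pigeonhole principle. We also give short proofs of their theorems on natural boundaries.
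\end{abstract}

\maketitle

\section{Introduction}

For an odd integer $k$, the \emph{$3x+k$ function} $T_k:\ZZ\to\ZZ$ is
\[
T_k(n):=\begin{cases}
(3n+k)/2 & \text{for odd $n$},\\
n/2 & \text{for even $n$}.
\end{cases}
\]
The \emph{$3x+1$ Conjecture} predicts that the iterates under $T_1$ of any positive integer end in the cycle $\{1,2\}$; see \cite{Lag85}. Write
\[
\sO_k^{+}(m):=\{T_k^{\circ j}(m): j\ge 0\},\qquad
\sO_k^{-}(m):=\{n\in\ZZ: m\in\sO_k^{+}(n)\}
\]
for the \emph{forward} and \emph{backward orbits} of $m$, and $\NN^{+}$ for the positive integers. Bell and Lagarias \cite{BL15} studied the power series
\[
f_{k,m}(z):=\sum_{n\in\sO_k^{-}(m)\cap\NN^{+}}z^n,\qquad |z|<1.
\]
They gave a criterion for such series to be rational, and deduced that $f_{k,m}$ can almost never be continued past the unit circle. The purpose of this paper is to prove their results more simply.

\subsection{Main results}

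The following is the main theorem of \cite{BL15}. It is stated there for $k\equiv\pm1 \pmod 6$. Our proof uses only that $k$ is odd.

\begin{theorem}[Bell--Lagarias]\label{thm:main}
Let $k$ be odd, let $m_1,\dots,m_\ell\in\ZZ$, and put
\[
\sS:=\bigcup_{i=1}^{\ell}\sO_k^{-}(m_i),\qquad
g(z):=\sum_{n\in\sS\cap\NN^{+}}z^n .
\]
The following are equivalent.
\begin{enumerate}
\item[(1)] The function $g$ is rational.
\item[(2)] For some $X\subseteq\ZZ/k\ZZ$ and some $k_0\ge1$, an integer $n\ge k_0$ lies in $\sS$ if and only if its residue class lies in $X$. In other words,
\[
g(z)-\sum_{\substack{1\le a\le |k|\\ (a \bmod |k|)\in X}}\frac{z^a}{1-z^{|k|}}
\]
is a polynomial of degree less than $k_0$.
\end{enumerate}
When they hold, $2X\subseteq X$ and $3X\subseteq X$.
\end{theorem}

We also reprove the three consequences drawn in \cite[Theorems 1.2--1.4]{BL15}. The first concerns the $3x+1$ function.

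\begin{theorem}[Bell--Lagarias]\label{thm:plus}
Let $m\ge1$.
\begin{enumerate}
\item[(1)] If $m\notin\{1,2,4,8\}$, the unit circle is a natural boundary for $f_{1,m}$.
\item[(2)] If $m\in\{1,2,4,8\}$, then $f_{1,m}$ is rational if the $3x+1$ Conjecture holds, and the unit circle is a natural boundary for it otherwise.
\end{enumerate}
\end{theorem}

The second settled a conjecture of Berg and Opfer \cite{BO13} on the $3x-1$ function.

\begin{theorem}[Bell--Lagarias]\label{thm:minus}
The unit circle is a natural boundary for $f_{-1,m}$ for every $m\ge1$.
\end{theorem}

The third applies to general $k$.

\begin{theorem}[Bell--Lagarias]\label{thm:general}
Let $k$ be odd. There are only finitely many $m\ge1$ for which the unit circle is not a natural boundary for $f_{k,m}$.
\end{theorem}

\subsection{Comparison with the original proof}

The proof of Theorem \ref{thm:main} in \cite[Section 3]{BL15} has four steps. The Skolem--Mahler--Lech theorem shows that $\sS$ is eventually periodic. The least period is shown to be odd. It is next shown to be prime to $3$. Finally, the maps $r\mapsto 2r$ and $r\mapsto 3r+k$ are now permutations of the residue classes, and their commutator is a translation by $\pm k$.

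We keep the second step, which takes one line. For the first, a classical pigeonhole argument replaces the Skolem--Mahler--Lech theorem, because the coefficients are $0$ or $1$. The main change is that the third and fourth steps are not needed. For odd $u$, the map $T_k$ sends
\begin{equation}\label{eq:merge}
4u\mapsto 2u\mapsto u\mapsto \frac{3u+k}{2},\qquad
4u+k\mapsto 6u+2k\mapsto 3u+k\mapsto \frac{3u+k}{2}.
\end{equation}
So translation by $k$ preserves membership in $\sS$ far out along the progression $4 \bmod 8$, and this progression meets every residue class to an odd modulus. There is no need to invert $3$, to choose a minimal period, or to introduce a group.

For $k=1$ the merging \eqref{eq:merge} is well known from the study of consecutive integers of equal height; see Garner \cite{Gar85} and Elia and Tucker \cite[Theorem 2.1]{ET15}. Our contribution is its use in proving Theorem \ref{thm:main}, together with the argument of Section \ref{sec:general}, which replaces the case analysis of backward trees in \cite[Section 5]{BL15}.

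\subsection{Contents of paper}

Section \ref{sec:prelim} proves two classical facts on power series. Section \ref{sec:main} proves Theorem \ref{thm:main}, using only the first of them, Lemma \ref{lem:periodic}. Theorems \ref{thm:plus} and \ref{thm:minus} are proved in Section \ref{sec:pm}, and Theorem \ref{thm:general} in Section \ref{sec:general}. Section \ref{sec:remarks} describes related work.

\section{Preliminary Facts}\label{sec:prelim}

Throughout, ``for large $n$'' means for all $n$ above some positive bound. An integer $p\ge1$ is an \emph{eventual period} of a sequence $c$ if $c(n+p)=c(n)$ for large $n$.

\subsection{Rational series with coefficients $0$ and $1$}

\begin{lemma}\label{lem:periodic}
If $g(z)=\sum_{n\ge1}c(n)z^n$ is rational and each $c(n)$ is $0$ or $1$, then $c$ has an eventual period.
\end{lemma}

\begin{proof}
Since $g$ has no pole at $0$, there is a polynomial $P(z)=1+p_1z+\dots+p_Lz^L$ such that $Pg$ is a polynomial. Hence $c(n)=-p_1c(n-1)-\dots-p_Lc(n-L)$ for large $n$. From some point on, then, each block of $L$ consecutive terms determines the next term. There are at most $2^L$ blocks, so one of them occurs twice beyond that point. The distance between the two occurrences is an eventual period.
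\end{proof}

\subsection{Szeg\H{o}'s theorem}

To pass from irrationality to natural boundaries, Bell and Lagarias quote the P\'olya--Carlson theorem. The following case of a theorem of Szeg\H{o} \cite{Sze22} is enough; see also \cite[Chapter 11]{Rem98}. It is not used for Theorem \ref{thm:main}.

\begin{theorem}[Szeg\H{o}]\label{thm:szego}
Let $g(z)=\sum_{n\ge1}c(n)z^n$, where each $c(n)$ is $0$ or $1$. Then either $g$ is rational or the unit circle is a natural boundary for $g$.
\end{theorem}

We include a proof for completeness. The idea of multiplying by a polynomial that is small on an arc is Szeg\H{o}'s, and the Fourier form given here is close to arguments in \cite{Hel83, BSW17}. We use Runge's theorem: if $K\subset\CC$ is compact and $\CC\smallsetminus K$ is connected, then any function holomorphic near $K$ is a uniform limit on $K$ of polynomials.

\begin{proof}
Suppose that $g$ continues analytically to an open disk $U$ centered at a point $\zeta$ of the unit circle. Choose a smooth function $\chi$ on the circle such that $\chi$ vanishes near $\zeta$ and $1-\chi$ has support in $U$. The support $K$ of $\chi$ omits an arc, so Runge's theorem gives a polynomial $R$ with $|R(z)-1/z|\le\frac12$ on $K$. Then $Q(z):=1-zR(z)$ satisfies $Q(0)=1$ and $|Q|\le\frac12$ on $K$.

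The function $\chi Q^j$ and its first two derivatives along the circle are $O(j^22^{-j})$, so its $n$-th Fourier coefficient is $O(j^22^{-j}/(1+n^2))$. Fix $j$ so large that the absolute values of these coefficients have sum at most $\frac14$, and write $P:=Q^j=\sum_{i=0}^{L}p_iz^i$, where $p_0=1$.

For $0<r<1$, the Fourier coefficients of $g_r(z):=g(rz)$ are bounded by $1$, so those of $\chi Pg_r$ are bounded by $\frac14$. As $r\to1$, the function $(1-\chi)Pg_r$ converges uniformly on the circle to a continuous function $F$. Take the $n$-th Fourier coefficient in $Pg_r=\chi Pg_r+(1-\chi)Pg_r$ and let $r\to1$. For $n>L$ this gives
\[
|c(n)+p_1c(n-1)+\dots+p_Lc(n-L)|\le\tfrac14+|\widehat F(n)|.
\]
By the Riemann--Lebesgue lemma the right side is less than $\frac12$ for large $n$. The integer $c(n)$ is then determined by the preceding $L$ terms. As in Lemma \ref{lem:periodic}, $c$ has an eventual period $p$, and so $(1-z^p)g(z)$ is a polynomial.
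\end{proof}

\section{Backward Orbits of $3x+k$ Maps and Eventual Periods}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). For the converse, let $c$ be the indicator function of $\sS$. If $n$ is not one of the $m_i$, then the forward orbit of $n$ contains some $m_i$ exactly when that of $T_k(n)$ does, so $c(n)=c(T_k(n))$. Now $T_k(2n)=n$, and $T_k(3u+k)=T_k(u)$ for odd $u$. Thus for large $n$ and large odd $u$,
\begin{equation}\label{eq:rules}
c(2n)=c(n),\qquad c(3u+k)=c(u).
\end{equation}
Since $4u+k$ is odd, these rules give, for large odd $u$,
\begin{equation}\label{eq:key}
c(4u+k)=c(12u+4k)=c(3u+k)=c(u)=c(4u).
\end{equation}

Assume (1). By Lemma \ref{lem:periodic}, $c$ has an eventual period $2^sd$ with $d$ odd. Then $d$ is itself an eventual period, because for large $n$,
\[
c(n+d)=c(2^sn+2^sd)=c(2^sn)=c(n).
\]
Given a large $n$, one of $n,n+d,\dots,n+7d$ is congruent to $4$ modulo $8$, as $d$ is odd. Write it as $4u$ with $u$ odd. By periodicity and \eqref{eq:key},
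\[
c(n+k)=c(4u+k)=c(4u)=c(n).
\]
Hence $|k|$ is an eventual period of $c$, which is (2).

Finally, since $k$ is odd, any class $r\in X$ contains arbitrarily large odd integers $u\in\sS$. By \eqref{eq:rules}, $2u$ and $3u+k$ lie in $\sS$, so $2r$ and $3r$ lie in $X$.
\end{proof}

\section{Natural Boundaries for the $3x\pm1$ Functions}\label{sec:pm}

Call $m\ge1$ \emph{exceptional} for $T_k$ if the unit circle is not a natural boundary for $f_{k,m}$. By Theorem \ref{thm:szego}, $f_{k,m}$ is then rational, so $\sS=\sO_k^{-}(m)$ satisfies condition (2) of Theorem \ref{thm:main}.

Let $k=\pm1$ and let $m$ be exceptional. There is only one residue class, and $\sO_k^{-}(m)$ contains every $2^jm$, so it contains all large integers. In particular,
\begin{equation}\label{eq:two}
m\in\sO_k^{+}(2^j)\cap\sO_k^{+}(5\cdot2^j)\quad\text{for large } j.
\end{equation}
Since $T_1(1)=2$ and $T_{-1}(1)=1$, the first of these orbits consists of powers of $2$.

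\begin{proof}[Proof of Theorem \ref{thm:plus}]
(1) Under $T_1$, the number $5\cdot2^j$ is halved down to $5$ and then runs through $8,4,2,1,2,1,\dots$. By \eqref{eq:two}, an exceptional $m$ lies in $\{1,2,4,8\}$.

(2) Let $m\in\{1,2,4,8\}$. If $m$ is exceptional and $n\ge1$, then for large $j$ the orbit of $2^jn$ contains $m$, and so ends in the cycle $\{1,2\}$. The orbit of $n$ is a tail of this orbit, so the $3x+1$ Conjecture holds. Conversely, assume the conjecture. The only integer outside $\{1,2,4\}$ that $T_1$ maps into this set is $8$. So every positive $n\notin\{1,2,4\}$ reaches $8$, and hence reaches $m$. Thus $f_{1,m}(z)-z/(1-z)$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minus}]
Under $T_{-1}$, the number $5\cdot2^j$ is halved down to $5$ and then stays in the cycle $\{5,7,10\}$. Its orbit contains no power of $2$, so \eqref{eq:two} is impossible.
\end{proof}

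\section{Natural Boundaries for the $3x+k$ Functions}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider the $2|k|$ sets $\sO_k^{+}(u)\cap\NN^{+}$ with $u$ odd and $0<u<4|k|$. Let $E$ be the union of those that are finite. We show that every exceptional $m$ lies in the finite set $E$.

Let $X$ be the set of classes that Theorem \ref{thm:main} attaches to $\sO_k^{-}(m)$. There are arbitrarily large $j$ with $2^j\equiv1\pmod{|k|}$, and $2^jm\in\sO_k^{-}(m)$, so $X$ contains the class of $m$. Also $X$ is closed under multiplication by $3$ and by $2^{-1}$, the latter being a power of $2$ modulo $|k|$. Therefore $X$ contains the class of every element of $\sO_k^{+}(m)$.

It follows that $\sO_k^{+}(m)\cap\NN^{+}$ is finite. Otherwise it would contain some $n>\max(m,k_0)$, and this $n$ would lie in $\sO_k^{-}(m)$. Then $m$ would be periodic and its forward orbit finite, a contradiction.

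The class of $m$ modulo $|k|$ contains two odd integers between $0$ and $4|k|$. Let $u$ be one that differs from the odd part of $m$. For large $j$ with $2^j\equiv1\pmod{|k|}$, the class of $2^ju$ lies in $X$, so the forward orbit of $2^ju$ contains $m$. As $m$ is not of the form $2^iu$, we get $m\in\sO_k^{+}(u)$. The orbits $\sO_k^{+}(u)$ and $\sO_k^{+}(m)$ then differ by a finite set, so $\sO_k^{+}(u)\cap\NN^{+}$ is finite, and $m\in E$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Several other results restrict the periodic sets that a map of this kind can preserve. None of them is used above.

Monks \cite{Mon06} proved that the $T_1$-orbit of any positive integer meets the orbit of some member of any given nonconstant arithmetic progression of positive integers. This implies the case $k=1$ of Theorem \ref{thm:main} for sets $\sS$ that are also forward invariant. Siegel \cite{Sie19} studied analogous rationality statements for a wider family of maps by harmonic analysis on $\mathbb{Q}/\ZZ$.

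Much stronger forms of \eqref{eq:merge} have appeared recently. Petojevi\'c and Tamura \cite{PT26} prove quantitative coalescence results for Collatz-type maps by a random walk argument. They credit to Duran the theorem that the $T_1$-orbits of $n$ and $n+1$ merge for a set of $n$ of density one, and to Leen the sharp rate. Section \ref{sec:main} shows that for the rationality criterion, merging on one residue class modulo $8$ is enough.

\begin{thebibliography}{99}

\bibitem{BL15}
J. P. Bell and J. C. Lagarias, \emph{$3x+1$ inverse orbit generating functions almost always have natural boundaries}, Acta Arith. \textbf{170} (2015), 101--120. Numbering refers to arXiv:1408.6884.

\bibitem{BO13}
L. Berg and G. Opfer, \emph{An analytic approach to the Collatz $3n+1$ problem for negative start values}, Comput. Methods Funct. Theory \textbf{13} (2013), 225--236.

\bibitem{BSW17}
A. Borichev, M. Sodin and B. Weiss, \emph{Spectra of stationary processes on $\ZZ$}, arXiv:1701.03407.

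\bibitem{ET15}
M. Elia and A. Tucker, \emph{Consecutive integers and the Collatz conjecture}, Integers \textbf{15} (2015), Paper A54. Numbering refers to arXiv:1511.09141.

\bibitem{Gar85}
L. E. Garner, \emph{On heights in the Collatz $3n+1$ problem}, Discrete Math. \textbf{55} (1985), 57--64.

\bibitem{Hel83}
H. Helson, \emph{Harmonic Analysis}, Addison-Wesley, Reading, MA, 1983.

\bibitem{Lag85}
J. C. Lagarias, \emph{The $3x+1$ problem and its generalizations}, Amer. Math. Monthly \textbf{92} (1985), 3--23.

\bibitem{Mon06}
K. M. Monks, \emph{The sufficiency of arithmetic progressions for the $3x+1$ Conjecture}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2861--2872.

\bibitem{PT26}
A. Petojevi\'c and S. Tamura, \emph{Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps}, arXiv:2611.39424.

\bibitem{Rem98}
R. Remmert, \emph{Classical Topics in Complex Function Theory}, Graduate Texts in Mathematics 172, Springer, New York, 1998.

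\bibitem{Sie19}
M. C. Siegel, \emph{Conservation of singularities in functional equations associated to Collatz-type dynamical systems; or, Dreamcatchers for Hydra maps}, arXiv:1909.09733.

\bibitem{Sze22}
G. Szeg\H{o}, \emph{\"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1922), 88--91.

\end{thebibliography}

\end{document}
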